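\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\H}{\mathrm{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Zero-cycles on a general diagonal surface]{Zero-cycles on a general diagonal surface over a global function field}
\author{Claude}
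\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, unconditionally, the Hasse principle for zero-cycles of degree one on a sufficiently general diagonal surface over a global function field. The degree may be any integer, not divisible by $4$, which satisfies a congruence condition involving the constant field. When it is also squarefree, we deduce the same principle for every diagonal hypersurface of dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field with constant field $\F_q$, and let $d\ge2$ be prime to $q$. This article concerns the diagonal surface $X\subset\P^3_K$ with equation
\begin{equation}\label{eq:surface}
a_0X_0^d+a_1X_1^d+a_2X_2^d+a_3X_3^d=0,
\end{equation}
where the $a_i$ lie in $K^\times$. For $d\ge5$ it is a simply connected surface of general type.

We impose the following condition on $q$ and $d$.
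\begin{itemize}
\item[$(*)$] The integer $d$ is not divisible by $4$. For each odd prime power $\ell^n>1$ exactly dividing $d$, the order of $q$ modulo $\ell^n$ is even and prime to $\ell$.
\end{itemize}
This holds, for example, if $d$ is any odd divisor of $q+1$. For squarefree $d$ it asks only that $q$ have even order modulo each odd prime factor of $d$.

Say that a place $v$ of $K$ \emph{isolates} $a_i$ if the other three coefficients have valuations congruent to one another modulo $d$, while $v(a_i/a_j)$ is prime to $d$ for $j\ne i$. The surface then reduces at $v$ to a cone over a smooth curve.

\begin{theorem}\label{thm:main}
Assume $(*)$, and suppose that the surface~\eqref{eq:surface} has the following properties:
\begin{enumerate}
\item\label{it:local} $X$ has a zero-cycle of degree $1$ over every completion $K_v$;
\item\label{it:val} for each odd prime power $\ell^n$ exactly dividing $d$, each of the integers $v(a_i/a_j)$ is either divisible by $\ell^n$ or prime to $\ell$;
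\item\label{it:cone} two different coefficients are each isolated by some place of $K$.
\end{enumerate}
Then $X$ has a zero-cycle of degree $1$ over $K$.
\end{theorem}

\begin{remark}
Condition~\eqref{it:val} is empty when $d$ is squarefree. Condition~\eqref{it:local} holds at any place where three coefficients have congruent valuations modulo $d$. Indeed, $X$ then contains a plane curve with good reduction, which has points over all sufficiently large unramified extensions of $K_v$.
\end{remark}

In particular, we have the following.

\begin{corollary}
Assume $(*)$, and let $K=\F_q(x)$. If the $a_i$ are squarefree, pairwise coprime polynomials of the same positive degree, then $X$ has a zero-cycle of degree $1$.
\end{corollary}

In higher dimension, no generality is required of the coefficients.

\begin{theorem}\label{thm:higher}
Assume $(*)$, with $d$ squarefree. Let $N\ge4$ and $a_0,\dots,a_N\in K^\times$. If the hypersurface $\sum_{i=0}^N a_iX_i^d=0$ has a zero-cycle of degree $1$ over every completion of $K$, then it has one over $K$.
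\end{theorem}

Bright~\cite{Bright} showed that, on a general diagonal quartic surface over $\Q$, a suitable prime of conical reduction rules out a Brauer--Manin obstruction to rational points. This leaves the question of whether anything global then exists. Theorem~\ref{thm:main} draws an existence statement from a hypothesis of the same kind. It does not settle the question for Bright's own surfaces: we obtain zero-cycles rather than points, and our argument covers neither number fields nor degrees divisible by $4$.

The proof starts from Swinnerton-Dyer's treatment of diagonal cubic surfaces~\cite{SD}, in which the surface is dominated by a product of two curves of genus $1$. For us the curves have genus $(d-1)(d-2)/2$. Their Jacobians split into many factors and their Selmer groups have large rank, so the usual conclusion, that a Tate--Shafarevich group is too small to have non-trivial square order, is not available. The new ingredient is a criterion for the whole Selmer group of a twisted Fermat Jacobian to be divisible. It involves only characters of prime order of the id\`ele class group, and it treats all the factors, of all levels, at once.

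\subsection{Background}

The \emph{index} of a variety is the greatest common divisor of the degrees of its closed points. A zero-cycle of degree $1$ exists exactly when the index is $1$. Colliot-Th\'el\`ene and Sansuc, and Kato and Saito, conjectured that the Brauer--Manin obstruction is the only obstruction to the existence of such a cycle; see~\cite{CT99} for the statement for arbitrary smooth projective varieties over global fields. Over a function field, Saito~\cite{Saito} related its prime-to-$q$ part to an integral form of the Tate conjecture for one-cycles. The theorems above prove the conjecture for the varieties concerned, and show that the obstruction is empty for them.

Several cases are already known over function fields. Swinnerton-Dyer's theorem on diagonal cubic surfaces, which over number fields assumes the finiteness of Tate--Shafarevich groups, has an unconditional function field version due to Colliot-Th\'el\`ene~\cite{CT03}. That is the closest predecessor of Theorem~\ref{thm:main}, and for $d=3$ we claim nothing new. Conic bundles are treated by Parimala and Suresh~\cite{PS}, and geometrically rational surfaces by Tian~\cite{Tian}. Colliot-Th\'el\`ene and Swinnerton-Dyer~\cite{CTSD} treat surfaces of any degree over $\F_q(x)$ of the form $f+xg=0$, where $f$ and $g$ have constant coefficients. Here both the field $K$ and the heights of the coefficients are arbitrary.

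Over number fields, Colliot-Th\'el\`ene, Scavia and Skorobogatov~\cite{CTSS} have recently studied zero-cycles on surfaces dominated by products of hyperelliptic curves, assuming the finiteness of Tate--Shafarevich groups. For the present state of Swinnerton-Dyer's method for rational points, see~\cite{CTS}.

We use class field theory and the Chebotarev density theorem freely, together with the following result.

\begin{theorem}[Milne~\cite{Milne}]\label{thm:milne}
An abelian variety over a global function field which is obtained by base change from the constant field has finite Tate--Shafarevich group.
\end{theorem}

\subsection{Outline of the proof}

One reduces at once to the case where $d$ is a power of an odd prime $\ell$ and $q\equiv-1\pmod d$. It is then enough to find $t\in K^\times$ for which both curves
\begin{equation}\label{eq:curves}
C_1\colon a_0X_0^d+a_1X_1^d+tY_1^d=0,\qquad
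C_2\colon a_2X_2^d+a_3X_3^d+tY_2^d=0
\end{equation}
have index $1$.

Section~\ref{sec:curves} deals with one such curve. Let $R$ be the $\Z_\ell$-algebra of endomorphisms of its Tate module generated by the diagonal automorphisms. We study the $R$-module of \emph{cocycles} representing Selmer classes. If a certain group $\Sel^-$ of id\`ele class characters vanishes, the dual of this module has two generators. A parity argument shows that its rank is at least twice that of $R$, so it is free. The Selmer group is therefore divisible, and Theorem~\ref{thm:milne} kills the $\ell$-part of the Tate--Shafarevich group.

In Section~\ref{sec:twist} we first make an extension of degree prime to $\ell$, in the manner of Liang~\cite{Liang}, after which all the bad places have even degree. We then choose $t$ so that $\Sel^-$ vanishes for both curves. Section~\ref{sec:higher} deduces Theorem~\ref{thm:higher}.

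\section{Twisted Fermat curves}\label{sec:curves}

Throughout this section $d=\ell^n>1$ is a power of an odd prime, and $q\equiv-1\pmod d$. Put $K'=K\F_{q^2}=K(\mu_d)$, and let $G$ be its absolute Galois group. Places of $K$ of even degree split in $K'$, and those of odd degree are inert. At a place of odd degree, every unit of $K_v$ is a $d$th power. For an abelian group $A$, we write $A/\ell$ for $A\otimes\Z/\ell$.

\subsection{Two elementary Selmer groups}

Let $\Sigma$ be a finite set of places of $K$ of even degree. For each $v\in\Sigma$, fix $\varpi_v\in K_v^\times$ with valuation prime to $\ell$. Let $I$ be a finite set of places of odd degree. Define a subgroup $L_v$ of $K_v^\times/\ell$ by
\[
L_v=\begin{cases}
\langle\varpi_v\rangle&\text{if }v\in\Sigma,\\
K_v^\times/\ell&\text{if }v\in I,\\
\mathcal O_v^\times/\ell&\text{otherwise.}
\end{cases}
\]
Let $\Sel^+\subset K^\times/\ell$ consist of the classes lying in $L_v$ for all $v$. Let $\Sel^-$ be the group of continuous characters $\ad_K^\times/K^\times\to\Z/\ell$ which vanish on every $L_v$. We identify these with characters of the absolute Galois group of $K$.

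\begin{lemma}\label{lem:index}
The groups $\Sel^\pm$ are finite, and $\dim\Sel^+-\dim\Sel^-=|I|-1$.
\end{lemma}

\begin{proof}
An element of $K$ which is an $\ell$th power everywhere locally is an $\ell$th power. So the map
\[
\prod_vL_v\longrightarrow(\ad_K^\times/K^\times)/\ell
\]
has kernel $\Sel^+$, and its cokernel is dual to $\Sel^-$. Let $B$ be the smooth projective curve with function field $K$. If $\Sigma$ and $I$ are empty, the kernel is $(\Pic B)[\ell]$, because $\F_q^\times/\ell=0$, and the cokernel is $(\Pic B)/\ell$. The difference of the dimensions is then $-1$. Changing one $L_v$ alters this difference by the change in $\dim L_v$. That change is $0$ for $v\in\Sigma$, and $1$ for $v\in I$.
\end{proof}

\begin{lemma}\label{lem:eigen}
Choose also, for each $v\in I$, an element $\varpi_v\in K_v^\times$ with valuation prime to $\ell$. Let $\Phi\subset K'^\times/\ell$ consist of the classes which lie in $\langle\varpi_v\rangle$ at each place above any $v\in\Sigma\cup I$, and have valuation divisible by $\ell$ at all other places. Then $\dim\Phi\le\dim\Sel^++\dim\Sel^-$.
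\end{lemma}

\begin{proof}
Split $\Phi$ into eigenspaces $\Phi^+\oplus\Phi^-$ for $\Gal(K'/K)$. The invariants of $K'^\times/\ell$ are $K^\times/\ell$, and so $\Phi^+\subset\Sel^+$.

The generator of $\Gal(K'/K)$ inverts $\mu_\ell$. The Kummer character of $G$ attached to $m\in\Phi^-$ is therefore invariant, and extends uniquely to a $\Z/\ell$-valued character $\chi$ over $K$. This is unramified outside $\Sigma\cup I$. At $v\in\Sigma$ it kills $\varpi_v$, since the $\ell$th power norm residue symbol $(\varpi_v,\varpi_v)$ is trivial for odd $\ell$. At $v\in I$, the local class of $m$ is anti-invariant, and is also invariant because it is a power of $\varpi_v$. So it is trivial, and $\chi$ vanishes on $K_v^\times$. Thus $\Phi^-$ embeds in $\Sel^-$.
\end{proof}

\subsection{The Tate module}

Let $\Gamma=\mu_d^3/\mu_d$ act on $\P^2$ by scaling the coordinates, and call the images in $\Gamma$ of the three factors the \emph{coordinate subgroups}. Let $C_0$ be the Fermat curve $x^d+y^d+z^d=0$ over $\F_q$, and let $T$ be the $\ell$-adic Tate module of its Jacobian. Write $R$ for the image of $\Z_\ell[\Gamma]$ in $\End T$. This is a reduced local ring, free of finite rank over $\Z_\ell$. Its maximal ideal $\m$ is generated by $\ell$ and the elements $\gamma-1$ for $\gamma\in\Gamma$. The first two parts of the next lemma are classical; compare~\cite{Ihara,SK}.

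\begin{lemma}\label{lem:fermat}
\begin{enumerate}
\item\label{it:free} The $R$-module $T$ is free of rank $1$.
\item\label{it:frob} The Frobenius of $\F_{q^2}$ acts on $T$ as multiplication by $-q$.
\item\label{it:ideal} If $\sigma$ generates a coordinate subgroup, then $d\in(\sigma-1)\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\bar\F_q$, the map $C_0\to C_0/\Gamma=\P^1$ has three branch points, whose inertia groups are the coordinate subgroups. The pro-$\ell$ fundamental group of the complement of these points is generated by inertia generators $s_1,s_2,s_3$ with product $1$. Let $\Delta$ be its quotient by the relations $s_i^d=1$. Then $\Delta^{\mathrm{ab}}=\Gamma$, and the commutator subgroup of $\Delta$ is the pro-$\ell$ fundamental group of $C_0$. As a closed normal subgroup it is generated by $[s_1,s_2]$. So its abelianisation $T$ is a cyclic $R$-module. It is also faithful, which proves~\eqref{it:free}.

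The Fermat curve of degree $q+1$ has genus $q(q-1)/2$ and has $q^3+1$ points over $\F_{q^2}$. It attains the Weil bound, so all its Frobenius eigenvalues equal $-q$. The same is true of its quotient $C_0$. Frobenius acts on $T$ through the reduced ring $\End_RT=R$, and~\eqref{it:frob} follows.

Since $C_0/\langle\sigma\rangle$ has genus $0$, we have in $R$
\[
0=\sum_{j=0}^{d-1}\sigma^j=d+(\sigma-1)\sum_{j=1}^{d-1}(1+\sigma+\dots+\sigma^{j-1}).
\]
The last sum is congruent modulo $\m$ to $d(d-1)/2$, so it belongs to $\m$.
\end{proof}

\subsection{A criterion for index one}

Let $(a,b,t)$ be a triple of elements of $K_v^\times$. Call it \emph{unramified} if the three valuations are congruent modulo $d$. Call it \emph{simply ramified} if the quotient of two of its members is a $d$th power, and the quotient $\varpi_v$ of the remaining member by one of those two has valuation prime to $\ell$. In either case we say that the triple is \emph{admissible}. These notions depend only on the classes of $a,b,t$ modulo $d$th powers.

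For an admissible triple, the curve
\[
C\colon ax^d+by^d+tz^d=0
\]
has index $1$ over $K_v$. It has good reduction in the first case and a rational point in the second.

\begin{proposition}\label{prop:curve}
Let $a,b,t\in K^\times$ form a triple which is admissible at every place. Let $\Sigma$ and $I$ be the sets of places, of even and odd degree respectively, at which it is simply ramified, and form $\Sel^\pm$ using the elements $\varpi_v$. If $|I|=3$ and $\Sel^-=0$, then $C$ has index $1$ over $K$.
\end{proposition}

We keep these hypotheses for the rest of the section. Let $J$ be the Jacobian of $C$. Choosing $d$th roots of $a,b,t$ identifies its Tate module with $T$. Put $V=T\otimes\Q_\ell$ and $W=V/T$. By Lemma~\ref{lem:fermat}, an element $g\in G$ acts on these modules as
\begin{equation}\label{eq:action}
\Psi(g)\,(-q)^{\deg g}\in R^\times.
\end{equation}
Here $\deg\colon G\to\Gal(\bar\F_q/\F_{q^2})=\hat\Z$ is the natural map, and $\Psi\colon G\to\Gamma$ is, up to inversion, the Kummer character of $(a,b,t)$. The character $\Psi$ is unramified outside $\Sigma\cup I$. Above a place of $\Sigma\cup I$, it maps both the decomposition group and the inertia group onto one coordinate subgroup.

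For each place $w$ of $K'$, the group $J(K'_w)\otimes\Q_\ell/\Z_\ell$ is zero. The $\ell^\infty$-Selmer group of $J$ over $K'$ is therefore
\[
\mathcal S=\ker\Big(\H^1(K',W)\to\prod_w\H^1(K'_w,W)\Big).
\]
Let $Z$ be the group of continuous cocycles $G\to W$ whose classes lie in $\mathcal S$. It is an $R$-module, and there is an exact sequence
\begin{equation}\label{eq:cocycles}
0\to W/W^G\to Z\to\mathcal S\to0.
\end{equation}
By Lemma~\ref{lem:fermat}\eqref{it:ideal}, the group $W^G$ is killed by $d$, so it is finite.

\begin{lemma}\label{lem:upper}
The Pontryagin dual of $Z$ is generated over $R$ by two elements.
\end{lemma}

\begin{proof}
By Nakayama's lemma for compact modules, we must show that $\dim Z[\m]\le2$. The Weil pairing is $\Gamma$-invariant, so it makes $W[\m]$ dual to $T/\m T$. Hence $W[\m]$ has order $\ell$. By~\eqref{eq:action}, $G$ acts trivially on it. An element $\phi$ of $Z[\m]$ is thus a homomorphism $G\to W[\m]\cong\Z/\ell$.

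On a decomposition group $G_w$ we may write $\phi(g)=(g-1)Q$ for some $Q\in W$. If $w$ does not lie above $\Sigma\cup I$, this shows that $\phi$ is unramified at $w$.

Suppose that $w$ lies above $v\in\Sigma\cup I$. Choose $s$ in the inertia group so that $\sigma=\Psi(s)$ generates $\Psi(G_w)$. If $g\in G_w$ satisfies $\Psi(g)=1$, then $g$ acts as an element of $1+d\Z_\ell$. By Lemma~\ref{lem:fermat}\eqref{it:ideal}, $g-1$ acts as $\kappa(\sigma-1)$ for some $\kappa\in\m$. Therefore
\[
\phi(g)=\kappa(\sigma-1)Q=\kappa\,\phi(s)=0.
\]
So the restriction of $\phi$ to $G_w$ factors through $\Gal(K'_w(\varpi_v^{1/d})/K'_w)$.

Kummer theory now embeds $Z[\m]$ in the group $\Phi$ of Lemma~\ref{lem:eigen}. We have $\Sel^-=0$ by hypothesis, and $\dim\Sel^+=2$ by Lemma~\ref{lem:index}. Hence $\dim\Phi\le2$.
\end{proof}

The next lemma is an instance of the rank growth forced by dihedral symmetry, as in the work of Mazur and Rubin~\cite{MR}. Over a function field it comes down to linear algebra of the kind used by Ulmer~\cite{Ulmer}. Write $\rho$ for the $\Z_\ell$-rank of $R$.

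\begin{lemma}\label{lem:lower}
The corank of $\mathcal S$ is at least $\rho$.
\end{lemma}

\begin{proof}
Let $U=B\setminus(\Sigma\cup I)$, and let $\bar U$ be its base change to $\bar\F_q$. Then $V$ defines a lisse sheaf on $U$. Each local group $\H^1(K'_w,T)$ is finite, so the image of $\H^1(U_{\F_{q^2}},V)$ in $\H^1(K',W)$ lies in $\mathcal S$. The corank of this image is $\dim\H^1(U_{\F_{q^2}},V)$. Let $F$ be the Frobenius of $\F_q$, acting on
\[
H=\H^1(\bar U,V)\otimes\bar\Q_\ell.
\]
By the Hochschild--Serre spectral sequence, it suffices to show that $F^2$ fixes a subspace of $H$ of dimension at least $\rho$.

On $\bar U$, the sheaf $V\otimes\bar\Q_\ell$ is the sum of $\rho$ eigensheaves $V_\chi$ of rank $1$, for distinct characters $\chi$ of $\Gamma$. Correspondingly $H=\bigoplus H_\chi$. By Lemma~\ref{lem:fermat}\eqref{it:ideal}, each of these characters is non-trivial on each coordinate subgroup. So $V_\chi$ has non-trivial tame monodromy at every point of the boundary of $\bar U$. It follows that $\H^1_c(\bar U,V_\chi)=\H^1(\bar U,V_\chi)$. The Euler characteristic formula gives
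\[
\dim H_\chi=2g(B)-2+\sum_{v\in\Sigma\cup I}\deg v,
\]
which is odd because $|I|=3$.

Poincar\'e duality and the Weil pairing give a non-degenerate symmetric form $\langle\ ,\ \rangle$ on $H$, preserved by $F$ and by $\Gamma$. It pairs $H_\chi$ perfectly with $H_{\chi^{-1}}$. Since $q\equiv-1\pmod d$, the operator $F$ interchanges these two spaces. Consider the form
\[
(x,y)\longmapsto\langle x,Fy\rangle-\langle y,Fx\rangle=\langle x,(F-F^{-1})y\rangle
\]
on $H_\chi$. It is alternating, so its radical contains some $y\ne0$. Then $(F-F^{-1})y$ lies in $H_{\chi^{-1}}$ and is orthogonal to $H_\chi$, whence $F^2y=y$. We obtain one such vector for each of the $\rho$ characters.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
By~\eqref{eq:cocycles} and Lemma~\ref{lem:lower}, the dual of $Z$ has $\Z_\ell$-rank at least $2\rho$. By Lemma~\ref{lem:upper}, it is a quotient of $R^2\cong\Z_\ell^{2\rho}$. It is therefore isomorphic to $R^2$. So $Z$ is divisible, and so are its quotients $\mathcal S$ and $\Sha(J/K')[\ell^\infty]$.

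Over $K''=K'(a^{1/d},b^{1/d},t^{1/d})$ the abelian variety $J$ is constant. The divisible group $\Sha(J/K')[\ell^\infty]$ maps to zero in $\Sha(J/K'')$, which is finite by Theorem~\ref{thm:milne}. It is therefore killed by $[K'':K']$, and so it is zero.

Since $C$ has index $1$ everywhere locally, the torsor $\mathbf{Pic}^1_C$ defines a class in $\Sha(J/K')$. This class is killed by $d$, so it is trivial. The obstruction to representing a $K'$-point of $\mathbf{Pic}^1_C$ by a divisor lies in $\Br K'$. It vanishes locally, again because the local indices are $1$, and so it vanishes. Thus $C$ has index $1$ over $K'$. Its index over $K$ divides both $2$ and $d$, and so equals $1$.
\end{proof}

\begin{remark}
Over a number field, the local conditions at the places above $\ell$ are not described by tame inertia, and the proof of Lemma~\ref{lem:upper} does not apply to them.
\end{remark}

\section{The choice of twist}\label{sec:twist}

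Until the proof of Theorem~\ref{thm:main}, we continue to assume that $d=\ell^n$ is odd and that $q\equiv-1\pmod d$.

\begin{lemma}\label{lem:extension}
Let $Y$ be a smooth diagonal hypersurface of degree $d$ over $K$. Let $S$ be a finite set of places, at each of which the local index of $Y$ is prime to $\ell$. Then there is an extension $L/K$, of degree prime to $\ell$ and with constant field $\F_q$, such that each $v\in S$ has a unique place $w$ of $L$ above it, $w$ has even degree, and $Y(L_w)\ne\emptyset$.
\end{lemma}

\begin{proof}
For $v\in S$, choose an extension $E_v/K_v$ of degree prime to $\ell$ over which $Y$ has a point $(x_i)$. We may take it to be separable. Indeed, if $Q\equiv1\pmod d$ is a large power of the characteristic and the $a_i$ are the coefficients of $Y$, then $(a_i^{(Q-1)/d}x_i^Q)$ is a point of $Y$ with separable coordinates.

After making unramified extensions of even degree prime to $\ell$, we may assume that all the $E_v$ contain $\F_{q^2}$ and have the same degree $e$. At one further place $v$, choose a separable totally ramified extension $E_v$ of degree $e$. Weak approximation and Krasner's lemma give an extension $L/K$ of degree $e$ with these completions. The totally ramified place ensures that the constant field does not grow.
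\end{proof}

Now let $X$ be the surface~\eqref{eq:surface}, and put $u_1=a_0/a_1$ and $u_2=a_2/a_3$.

\begin{lemma}\label{lem:local}
Suppose that $X(K_v)\ne\emptyset$, and that condition~\eqref{it:val} of Theorem~\ref{thm:main} holds. Then there is $t_v\in K_v^\times$ such that $(a_0,a_1,t_v)$ and $(a_2,a_3,t_v)$ are both admissible.
\end{lemma}

\begin{proof}
If $u_1$ is a $d$th power in $K_v$, take $t_v=a_2$. If $u_2$ is one, take $t_v=a_0$. Otherwise, choose $(x_i)\in X(K_v)$ and put
\[
t_v=a_0x_0^d+a_1x_1^d=-(a_2x_2^d+a_3x_3^d).
\]
This is non-zero, since neither $-u_1$ nor $-u_2$ is a $d$th power.

If $a_0x_0^d$ and $a_1x_1^d$ have the same valuation, then $t_v$ has that valuation too; otherwise Hensel's lemma would make $u_1$ a $d$th power. The first triple is then unramified. If their valuations differ, then $t_v/a_0$ or $t_v/a_1$ is a $d$th power, and the first triple is admissible by condition~\eqref{it:val}. The same argument applies to the second triple.
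\end{proof}

Only case~(a) of the next proposition is needed for Theorem~\ref{thm:main}. The other two will be used in Section~\ref{sec:higher}.

\begin{proposition}\label{prop:surface}
Suppose that $X$ has index prime to $\ell$ over each $K_v$, that condition~\eqref{it:val} of Theorem~\ref{thm:main} holds, and that one of the following is true:
\begin{itemize}
\item[(a)] some place $v_0$ isolates $a_0$, and some place $v_2$ isolates $a_2$;
\item[(b)] $d=\ell$, some place $v_2$ isolates $a_2$, and $u_1$ is not an $\ell$th power in $K_{v_2}$;
\item[(c)] $d=\ell$, and $u_1$ and $u_2$ generate the same non-trivial subgroup of $K^\times/\ell$.
\end{itemize}
Then $X$ has index prime to $\ell$ over $K$.
\end{proposition}

\begin{proof}
Let $S$ be the set of places at which some $a_i$ is not a unit. Replace $K$ by the extension given by Lemma~\ref{lem:extension}. Its degree, and its local degrees at $S$, are prime to $\ell$, so this preserves the hypotheses and does not affect the conclusion. Now every $v\in S$ has even degree and satisfies $X(K_v)\ne\emptyset$.

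Choose $t_v$ for $v\in S$ as in Lemma~\ref{lem:local}, except that in cases~(a) and~(b) we take $t_{v_2}=a_3$, and in case~(a) we also take $t_{v_0}=a_1$. Both triples are admissible for these choices too. At this stage we do not ask that the $t_v$ come from an element of $K$.

Let $\Sigma_1$ and $\Sigma_2$ be the subsets of $S$ on which $(a_0,a_1,t_v)$ and $(a_2,a_3,t_v)$, respectively, are simply ramified. Let $\Sel_1^\pm$ and $\Sel_2^\pm$ be the corresponding groups, formed with $I=\emptyset$. We claim that, in $K^\times/\ell$,
\begin{equation}\label{eq:meet}
\Sel_i^+\cap\langle u_1,u_2\rangle=\langle u_i\rangle\ne0\qquad(i=1,2).
\end{equation}
Admissibility gives $u_i\in\Sel_i^+$, and each hypothesis makes $u_i$ non-trivial. This settles case~(c). In the other cases, the first triple is unramified at $v_2$, while $u_2$ has valuation prime to $\ell$ there. So $u_2\notin\Sel_1^+$. In case~(a), the place $v_0$ shows likewise that $u_1\notin\Sel_2^+$. In case~(b), the local condition for $\Sel_2^+$ at $v_2$ is $\langle u_2\rangle$, which does not contain the non-trivial unit class $u_1$. This proves~\eqref{eq:meet}.

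\medskip
\emph{Places of even degree.} We now enlarge $S$ until $\Sel_i^+=\langle u_i\rangle$ for both $i$. Suppose, say, that there is $m\in\Sel_1^+\setminus\langle u_1\rangle$. By~\eqref{eq:meet}, $m\notin\langle u_1,u_2\rangle$.

It follows that $m$ is not an $\ell$th power in $M_0=K'(u_1^{1/d},u_2^{1/d})$. This is immediate from Kummer theory if $d=\ell$. In case~(a), the classes $u_1,u_2$ are independent in $K'^\times/\ell$. So $\Gal(M_0/K')\cong(\Z/d)^2$, the largest subextension of exponent $\ell$ is $K'(u_1^{1/\ell},u_2^{1/\ell})$, and the same conclusion holds. Put $M=M_0(m^{1/\ell})$.

By Lemma~\ref{lem:index} there are non-zero characters $\chi_i\in\Sel_i^-$ for $i=1,2$. Let $E/K$ be the abelian extension which they cut out together. The generator of $\Gal(K'/K)$ acts by inversion on $\Gal(M/K')$, and trivially on $\Gal(EK'/K')$. Both groups have odd order, so $M$ and $EK'$ are linearly disjoint over $K'$. Also, $\Gal(E/K)$ is not the union of the two proper subgroups $\ker\chi_i$. The Chebotarev density theorem therefore gives a place $p\notin S$ such that:
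\begin{itemize}
\item $p$ splits completely in $M_0$;
\item $m$ is not an $\ell$th power in $K_p$;
\item neither $\chi_1$ nor $\chi_2$ vanishes on the Frobenius at $p$.
\end{itemize}
The first property says that $p$ has even degree, and that $u_1$ and $u_2$ are $d$th powers in $K_p$. Add $p$ to $S$ and take $t_p$ to be a uniformiser. Both triples are simply ramified at $p$.

Let $m'$ belong to the new group $\Sel_i^+$. The character $\chi_i$ kills the principal id\`ele $m'$, and it kills each component of $m'$ away from $p$. So it kills the component at $p$, and the valuation of $m'$ at $p$ is divisible by $\ell$. The new local condition at $p$ then forces $m'$ to be an $\ell$th power in $K_p$.

Thus each new group $\Sel_i^+$ is contained in the old one and still contains $u_i$, while $m$ has been removed from $\Sel_1^+$. In particular~\eqref{eq:meet} remains true. After finitely many steps we have $\Sel_i^+=\langle u_i\rangle$ for both $i$, and then $\dim\Sel_i^-=2$ by Lemma~\ref{lem:index}.

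\medskip
\emph{Places of odd degree.} Consider the finite group
\[
A=\ad_K^\times\Big/K^\times(\ad_K^\times)^d\prod_{v\notin S}\mathcal O_v^\times.
\]
It is the Galois group of an abelian extension of $K$ of odd degree, which is linearly disjoint from $K'$. So each element of $A$ is the class of a uniformiser at infinitely many places of odd degree.

The two planes $\Sel_1^-$ and $\Sel_2^-$ in $\Hom(A,\Z/\ell)$ have a common complement. Choose $g_1,g_2\in A$ lifting a basis for its annihilator in $A/\ell$. Then no non-zero element of either plane vanishes on both $g_1$ and $g_2$. Let $g_0\in A$ be the class of $(t_v)_{v\in S}$, and define $g_3$ by $g_0g_1g_2g_3=1$. Choose distinct places $r_1,r_2,r_3$ of odd degree whose uniformisers have classes $g_1,g_2,g_3$. By the definition of $A$, there is $t\in K^\times$ such that:
\begin{itemize}
\item $t/t_v$ is a $d$th power in $K_v$ for $v\in S$;
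\item $v(t)\equiv1\pmod d$ for $v=r_1,r_2,r_3$;
\item $v(t)\equiv0\pmod d$ at all other places.
\end{itemize}

At each $r_j$, the units $u_1$ and $u_2$ are automatically $d$th powers. The triples $(a_0,a_1,t)$ and $(a_2,a_3,t)$ are therefore admissible everywhere. Their data at places of even degree are those already chosen, and for each of them $I=\{r_1,r_2,r_3\}$. With this $I$, the group $\Sel^-$ of the $i$th triple consists of the elements of $\Sel_i^-$ vanishing on $g_1,g_2,g_3$. It is therefore zero. By Proposition~\ref{prop:curve}, both curves~\eqref{eq:curves} have index $1$, and hence so does $C_1\times C_2$.

Finally, $X$ has a point over any field over which $C_1\times C_2$ has one. The points $[x_0,x_1,y_1]\in C_1$ and $[x_2,x_3,y_2]\in C_2$ give the point
\[
[x_0y_2,\ x_1y_2,\ -x_2y_1,\ -x_3y_1]
\]
of $X$ if $y_1\ne0$, and the point $[x_0,x_1,0,0]$ if $y_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
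Let $d$ and $q$ be as in $(*)$. The index of $X$ divides $d$, so we must show that it is prime to each prime $\ell$ dividing $d$. Let $\ell^n$ be the exact power of $\ell$ dividing $d$, and let $X'$ be the diagonal surface of degree $\ell^n$ with the same coefficients. Raising the coordinates to the power $d/\ell^n$ gives a finite flat morphism $X\to X'$ of degree prime to $\ell$. Pushing forward and pulling back cycles shows that, over any extension of $K$, the indices of $X$ and $X'$ have the same $\ell$-part.

If $\ell=2$, then $X'$ is a quadric. It has points everywhere locally by Springer's theorem, and so has a $K$-point by the Hasse--Minkowski theorem.

If $\ell$ is odd, the order of $q$ in the cyclic group $(\Z/\ell^n)^\times$ is $2e$ with $\ell\nmid e$, and so $q^e\equiv-1\pmod{\ell^n}$. Make the constant field extension of degree $e$, which changes neither the valuations nor the $\ell$-part of the index. After renumbering the coefficients, Proposition~\ref{prop:surface}(a) applies to $X'$.
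\end{proof}

\section{Higher dimensions}\label{sec:higher}

With one more variable, we can create an isolating place by passing to a linear section.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Call the hypersurface $Y$. The reductions made in the preceding proof allow us to assume that $d=\ell$ is an odd prime and that $q\equiv-1\pmod\ell$. Let $S$ be the set of places at which some $a_i$ is not a unit. By Lemma~\ref{lem:extension}, we may assume that $Y(K_v)\ne\emptyset$ for all $v\in S$. If some $a_i/a_j$ with $i\ne j$ is an $\ell$th power, then $Y$ has a rational point. So suppose that each such quotient spans a line $D_{ij}$ in $K^\times/\ell$.

Suppose first that all these lines coincide. For $v\in S$, the existence of a $K_v$-point forces two coefficients to have congruent valuations modulo $\ell$, and then all of them do. The surface $X_4=\dots=X_N=0$ in $Y$ thus has good reduction everywhere, and so has index $1$ everywhere locally. Proposition~\ref{prop:surface}(c) applies to it.

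Suppose now that the lines do not all coincide. Consider the graph whose vertices are the two-element subsets of $\{0,\dots,N\}$, with an edge between disjoint subsets. Since $N\ge4$, this graph is connected. After renumbering, we may therefore assume that $D_{01}\ne D_{34}$. Apply the Chebotarev density theorem to $K'((a_0/a_1)^{1/\ell},(a_3/a_4)^{1/\ell})$. It gives a place $p\notin S$ at which $a_3/a_4$ is an $\ell$th power and $a_0/a_1$ is not.

Put $h=\sum_{i\ge3}a_iX_i^\ell$. The polynomial $a_3+a_4x^\ell$ has a simple root modulo $p$, so $h$ takes a value of valuation $1$ over $K_p$. For $v\in S$, the set $Y(K_v)$ is Zariski dense in $Y$, so it contains a point $P_v$ with $h(P_v)\ne0$. By weak approximation there are $y_3,\dots,y_N\in K$ such that $b=h(y_3,\dots,y_N)$ has valuation $1$ at $p$, and $b/h(P_v)$ is an $\ell$th power in $K_v$ for each $v\in S$.

The surface
\[
a_0X_0^\ell+a_1X_1^\ell+bX_2^\ell+a_2X_3^\ell=0
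\]
is isomorphic to a linear section of $Y$. It has a $K_v$-point for each $v\in S$. At every other place it has three unit coefficients, so it has index $1$ there. The place $p$ isolates $b$, and $a_0/a_1$ is not an $\ell$th power in $K_p$. By Proposition~\ref{prop:surface}(b), this surface has index prime to $\ell$, and therefore so does $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bright}
M.~Bright.
The Brauer--Manin obstruction on a general diagonal quartic surface.
\emph{Acta Arith.}, 147, 2011.

\bibitem{CT99}
J.-L. Colliot-Th\'el\`ene.
Conjectures de type local-global sur l'image des groupes de Chow dans la cohomologie \'etale.
In \emph{Algebraic $K$-theory (Seattle, 1997)}, Proc. Sympos. Pure Math.~67. Amer. Math. Soc., 1999.

\bibitem{CT03}
J.-L. Colliot-Th\'el\`ene.
Points rationnels sur les fibrations.
In \emph{Higher dimensional varieties and rational points (Budapest, 2001)}, Bolyai Soc. Math. Stud.~12. Springer, 2003.

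\bibitem{CTSS}
J.-L. Colliot-Th\'el\`ene, F.~Scavia and A.~N. Skorobogatov.
Zero-cycles on surfaces dominated by products of hyperelliptic curves.
arXiv:2607.18906, 2026.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov.
Hasse principles from BSD for small Selmer corank.
arXiv:2612.02859, 2026.

\bibitem{CTSD}
J.-L. Colliot-Th\'el\`ene and P.~Swinnerton-Dyer.
Zero-cycles and rational points on some surfaces over a global function field.
\emph{Acta Arith.}, 155, 2012.

\bibitem{Ihara}
Y.~Ihara.
Profinite braid groups, Galois representations and complex multiplications.
\emph{Ann. of Math.}, 123, 1986.

\bibitem{Liang}
Y.~Liang.
Arithmetic of $0$-cycles on varieties defined over number fields.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 46, 2013.

\bibitem{MR}
B.~Mazur and K.~Rubin.
Finding large Selmer rank via an arithmetic theory of local constants.
\emph{Ann. of Math.}, 166, 2007.

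\bibitem{Milne}
J.~S. Milne.
The Tate--\v{S}afarevi\v{c} group of a constant abelian variety.
\emph{Invent. Math.}, 6, 1968.

\bibitem{PS}
R.~Parimala and V.~Suresh.
Degree $3$ cohomology of function fields of surfaces.
\emph{Int. Math. Res. Not.}, 2016.

\bibitem{Saito}
S.~Saito.
Some observations on motivic cohomology of arithmetic schemes.
\emph{Invent. Math.}, 98, 1989.

\bibitem{SK}
T.~Shioda and T.~Katsura.
On Fermat varieties.
\emph{T\^ohoku Math. J.}, 31, 1979.

\bibitem{SD}
P.~Swinnerton-Dyer.
The solubility of diagonal cubic surfaces.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 34, 2001.

\bibitem{Tian}
Z.~Tian.
Local-global principle and integral Tate conjecture for certain varieties.
\emph{J. Amer. Math. Soc.}, 38, 2025.

\bibitem{Ulmer}
D.~Ulmer.
$L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields.
\emph{Invent. Math.}, 167, 2007.

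\end{thebibliography}

\end{document}
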